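\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{Universal groups of cubical dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $k$ we construct a compact nonpositively curved square complex whose fundamental group contains the fundamental group of every compact nonpositively curved square complex of valence at most $k$. The bound on the valence is needed: no CAT(0) group contains all $2$-dimensional right-angled Artin groups.
\end{abstract}

\maketitle

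\section{Introduction}
The \emph{cubical dimension} of a group is the least dimension of a CAT(0) cube complex on which it acts properly. Jankiewicz showed that it is unbounded among finitely presented $C'(1/6)$ groups \cite{Jankiewicz}; see also \cite{KrophollerODonnell, Munro}. Consequently no cocompactly cubulated group contains all of them, although each of them is cocompactly cubulated \cite{Wise}. This is in contrast with Higman's theorem that one finitely presented group contains all finitely presented groups \cite{Higman}.

We ask whether dimension is the only obstruction to placing a family of cubulated groups inside a single one. In dimension two we find a second obstruction, and we show that once it is removed there is a universal group.

\begin{defn}
The \emph{valence} of a cube complex is the supremum of the numbers of vertices in its vertex links.
\end{defn}

\begin{thm}\label{thm:main}
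For each $k$ there is a compact connected nonpositively curved square complex $U_k$ with the following property. Every compact connected nonpositively curved square complex $K$ of valence at most $k$ has a subdivision that admits a local isometry to $U_k$. In particular, $\pi_1K$ is a convex subgroup of $\pi_1U_k$.
\end{thm}

There is no restriction on the number of cells of $K$, and $\pi_1K$ need not be hyperbolic or residually finite. For example, $\pi_1K$ may be one of the simple groups of Burger and Mozes \cite{BurgerMozes}. A torsion-free cocompact lattice in a product of two trees acts freely on that product, so we obtain the following.

\begin{cor}
For each $k$ there is a group acting freely and cocompactly on a CAT(0) square complex that contains every torsion-free cocompact lattice in $\Aut(T\times T')$, for all trees $T,T'$ with vertex degrees at most $k$.
\end{cor}

The dependence on $k$ cannot be removed, even if we allow an arbitrary CAT(0) group in place of $\pi_1U_k$. Recall that the right-angled Artin group of a finite triangle-free graph is the fundamental group of a compact nonpositively curved square complex.

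\begin{thm}\label{thm:obstruction}
\leavevmode
\begin{enumerate}
\item For each CAT(0) group $G$ there is a finite triangle-free graph whose right-angled Artin group does not embed in $G$.
\item For each $k$ there is a finite triangle-free graph whose right-angled Artin group does not act properly on any CAT(0) cube complex of valence at most $k$.
\end{enumerate}
\end{thm}

A right-angled Artin group embeds in each of its finite index subgroups, so both statements persist after passing to such subgroups. Kim and Koberda used chromatic numbers to show that no right-angled Artin group contains all the $2$-dimensional ones \cite{KimKoberda}, and part (1) extends this to all CAT(0) groups. Combining a packing bound with expanders to constrain actions on CAT(0) spaces is also the idea behind Toyoda's fixed point theorem \cite{Toyoda}.

The model for Theorem~\ref{thm:main} is the theorem of Haglund and Wise that special cube complexes admit local isometries to Salvetti complexes \cite{HaglundWise}. There the target grows with the complex, and the fundamental group is necessarily residually finite. Our proof instead makes a fixed complex simulate $K$. The relation between square complexes and tile sets that are deterministic at all four corners goes back to Kari and Papasoglu \cite{KariPapasoglu}, and Lukkarila used such tile sets to run Turing machines \cite{Lukkarila}. Simulating one tile set by large blocks of another is a standard device in tiling theory \cite{DRS}. The additional difficulty here is that many squares meet along an edge of $K$. They must all write the same word on that edge, and they must remain distinguishable at every point of it.

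Theorem~\ref{thm:main} is proved only for square complexes. We do not know whether its analogue holds in higher dimensions.

This note is organized as follows. In Section~\ref{sec:ports} we fix the local data attached to a square complex. In Section~\ref{sec:labelling}, which is the main part of the paper, we label a subdivision of $K$ by a finite alphabet depending only on $k$, so that each small square is determined by any of its corners. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. The proof of Theorem~\ref{thm:obstruction} in Section~\ref{sec:obstruction} is independent of the rest.

\section{Links and ports in square complexes}\label{sec:ports}
A square complex is \emph{nonpositively curved} if each vertex link is a simplicial graph without triangles. A combinatorial map between such complexes is a \emph{local isometry} if it embeds each link as a full subgraph. A local isometry between connected complexes is $\pi_1$-injective and lifts to an embedding of the universal cover as a convex subcomplex \cite[Prop II.4.14]{BH}, \cite{HaglundWise}. We write $K[M]$ for the subdivision of $K$ in which each edge is cut into $M$ edges and each square into $M^2$ squares.

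Fix $k$, and let $K$ be as in Theorem~\ref{thm:main}. We replace $K$ by $K[2]$, which has valence at most $k+4$. Each vertex now has a \emph{rank} $0$, $1$ or $2$, namely the dimension of the original cell of which it is the center. Direct each edge towards its endpoint of higher rank. Then opposite sides of each square are directed in parallel.

A \emph{framed square} is a square of $K$ together with an identification with $[0,1]^2$ that takes the vertex of rank $0$ to the origin. Each square has two framings, which differ by exchanging the coordinates. If $\tau$ is one of them, then $\bar\tau$ denotes the other. The bottom, top, left and right sides of $\tau$ are denoted by $b(\tau), t(\tau), l(\tau), r(\tau)$, so that
\[
l(\bar\tau)=b(\tau),\qquad r(\bar\tau)=t(\tau).
\]
Choose a \emph{preferred} framing of each square, and number the edges at each vertex by distinct elements of $\{1,\dots,k+4\}$.

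The \emph{type} of a vertex $v$ consists of the following data:
\begin{itemize}
\item the rank of $v$ and the link of $v$, with its vertices numbered as above,
\item which of the edges at $v$ are directed towards $v$,
\item for each corner at $v$, which of its two sides is horizontal in the preferred framing.
\end{itemize}
The \emph{port} of an edge $e$ at an endpoint $v$ is the pair formed by the type of $v$ and the number of $e$ at $v$. We write $e^-$ and $e^+$ for the ports of $e$ at its initial and terminal vertex. All ports lie in a finite set $P$ that depends only on $k$.

\begin{lem}\label{lem:ports}
Let $e$ be an edge of $K$. As $\tau$ ranges over the framed squares with $b(\tau)=e$, the ports $l(\tau)^-$ and $r(\tau)^-$ are all distinct. As $\tau$ ranges over the framed squares with $t(\tau)=e$, the ports $l(\tau)^+$ and $r(\tau)^+$ are all distinct.
\end{lem}

\begin{proof}
Links have no multiple edges. So a framed square with $b(\tau)=e$ is determined by $l(\tau)$, and it is also determined by $r(\tau)$. The ports $l(\tau)^-$ belong to the initial vertex of $e$ and the ports $r(\tau)^-$ belong to its terminal vertex. Distinct edges at one vertex have distinct numbers, and these two vertices have different ranks. The second statement is proved in the same way.
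\end{proof}

Let $S=P\sqcup\{*\}$. Fix a finite vector space $A$ over $\F_3$ and an injective map of sets $\Sym(S)\times\Sym(S)\to A$ that takes $(1,1)$ to $0$. Elements of $A$ are called \emph{letters}. If a letter $a$ lies in the image of this map, we denote the corresponding pair of permutations by $(a^-,a^+)$. Like $P$, these choices depend only on $k$.

\section{Constructing the labelling}\label{sec:labelling}
The goal of this section is the following.

\begin{prop}\label{prop:corner}
There is a finite set of labels depending only on $k$, and for each $K$ there are a number $M$ and a labelling of the vertices and edges of $K[M]$, with the following property. Consider a corner of a square of $K[M]$. The labels of its two sides, and the information which end of each side lies at the corner, determine which side is horizontal and the labels of all four sides of the square. The rule that determines them does not depend on $K$.
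\end{prop}

Here is the idea. We write on each edge $e$ of $K$ a long word that has a block for every framed square. Inside a square $\tau$, the lowest row of small squares reads the word on the bottom side. It starts with the port of the left side, which allows it to recognize the block of $\tau$, and it marks the columns in that block. The marked columns then turn the word on the left side into the word on the right side. The highest row reads the word on the top side and erases the marks. The same happens simultaneously with rows and columns exchanged. To let the marked columns write an arbitrary word we use a background pattern, which we describe first.

\subsection*{The pattern}
Define $D(m,n)\in\F_3$ for $m,n\geq0$ by $D(m,0)=D(0,n)=1$ and
\begin{equation}\label{eq:delannoy}
D(m+1,n+1)=D(m,n)+D(m+1,n)+D(m,n+1).
\end{equation}
These are the Delannoy numbers modulo $3$. Any three of the four terms in \eqref{eq:delannoy} determine the fourth.

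\begin{lem}\label{lem:span}
For all $m_0,N\geq 0$ the vectors $\big(D(m,0),\dots,D(m,N)\big)$, where $m_0\leq m\leq m_0+N$, form a basis of $\F_3^{N+1}$.
\end{lem}

\begin{proof}
Let $F_m=\sum_nD(m,n)z^n\in\F_3[[z]]$. By \eqref{eq:delannoy} we have $F_{m+1}=qF_m$, where $q=(1+z)/(1-z)$. Thus $F_{m_0},\dots,F_{m_0+N}$ have the same span as the series $(q-1)^jF_{m_0}$ for $0\leq j\leq N$. Since $q-1=2z/(1-z)$ and $F_{m_0}$ has constant term $1$, the $j$-th of these series has order exactly $j$. So they form a basis modulo $z^{N+1}$.
\end{proof}

\subsection*{Positions and words}
Let $N$ be twice the number of framed squares of $K$. We arrange \emph{positions} $1,\dots,M$ as follows. Position $1$ is called \emph{first}. Next, for each framed square $\tau$ in some order, there is a \emph{block} of consecutive positions. It consists of an \emph{opener} $o(\tau)$, then $N+1$ \emph{fillers}, and then a \emph{closer} $z(\tau)$. Openers and closers are called \emph{delimiters}, and there are $N$ of them in total. The blocks are followed by some \emph{padding} positions. Position $M$ is called \emph{last}.

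Define $\alpha,\beta\colon\{0,\dots,M\}\to\mathbb Z_{\geq0}$ as follows. Both start at $0$. The function $\alpha$ increases by $1$ at each filler, and $\beta$ increases by $1$ at each delimiter. At each padding position each function decreases by $1$, unless it is already $0$. There are no other changes. We take enough padding, and at least one padding position, to have $\alpha(M)=\beta(M)=0$.

For an edge $e$ of $K$ and $1<j<M$ we define a letter $w_e(j)$. It is $0$ unless $j$ is a delimiter. At the delimiters of the block of $\tau$ it is the letter that corresponds to the following pair of permutations, where $(p\ *)$ denotes a transposition.
\begin{itemize}
\item If $b(\tau)=e$, then $w_e(o(\tau))^-=(l(\tau)^-\ *)$ and $w_e(z(\tau))^-=(r(\tau)^-\ *)$. Otherwise both of these permutations are trivial.
\item If $t(\tau)=e$, then $w_e(o(\tau))^+=(l(\tau)^+\ *)$ and $w_e(z(\tau))^+=(r(\tau)^+\ *)$. Otherwise both of these permutations are trivial.
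\end{itemize}

The function $\alpha$ takes $N+1$ consecutive values on the fillers of a block, and $\beta$ takes the distinct values $1,\dots,N$ on the delimiters. By Lemma~\ref{lem:span}, applied to each coordinate of $A$, we can choose letters $c(j)$ at the fillers so that
\begin{equation}\label{eq:program}
\sum_{j\text{ filler of }\tau}D(\alpha(j),\beta(i))\,c(j)=w_{r(\tau)}(i)-w_{l(\tau)}(i)
\end{equation}
for every framed square $\tau$ and every delimiter $i$. We set $c(j)=0$ at all other positions. Let $\varepsilon(j)$ be $1$ if $j$ is a delimiter and $0$ otherwise.

The \emph{kind} of a position $j$ records whether $j$ is first, last or neither, together with
\[
\varepsilon(j),\qquad c(j),\qquad \alpha(j)-\alpha(j-1),\qquad \beta(j)-\beta(j-1).
\]
The number of possible kinds is bounded in terms of $k$.

\subsection*{Contents}
Each edge of $K[M]$ will receive a \emph{content}, which is either an element of $S$, or a pair consisting of a letter and a \emph{mark} in $\{0,1\}$.

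Identify the subdivided framed square $\tau$ with $[0,M]^2$. For $1\leq i\leq M$ and $0\leq x\leq M$, the vertical edge from $(x,i-1)$ to $(x,i)$ has position $i$ and receives the following content $v_\tau(i,x)$. In the lowest row,
\[
v_\tau(1,x)=
\begin{cases}
l(\tau)^- & \text{if } x<o(\tau),\\
* & \text{if } o(\tau)\leq x<z(\tau),\\
r(\tau)^- & \text{if } z(\tau)\leq x.
\end{cases}
\]
The content $v_\tau(M,x)$ is given by the same formula with $l(\tau)^+$ and $r(\tau)^+$. For $1<i<M$, the letter of $v_\tau(i,x)$ is
\begin{equation}\label{eq:letter}
w_{l(\tau)}(i)+\varepsilon(i)\sum_{\substack{j\text{ filler of }\tau\\ j\leq x}}D(\alpha(j),\beta(i))\,c(j),
\end{equation}
and its mark is $1$ exactly when $0<x<M$ and $o(\bar\tau)<i\leq z(\bar\tau)$.

The horizontal edges of $\tau$ are the vertical edges of $\bar\tau$. So the edge from $(j-1,y)$ to $(j,y)$ has position $j$ and content $v_{\bar\tau}(j,y)$.

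These contents agree along the edges of $K$. Indeed, suppose that $e$ is the left or the right side of a framed square. By \eqref{eq:program}, the contents that this square assigns to the $M$ pieces of $e$ are
\begin{equation}\label{eq:word}
e^-,\quad (w_e(2),0),\quad\dots,\quad (w_e(M-1),0),\quad e^+,
\end{equation}
and they depend only on $e$. We also use \eqref{eq:word} for the edges of $K$ that lie in no square.

\begin{lem}\label{lem:rules}
Consider the small square $[j-1,j]\times[i-1,i]$ in a framed square $\tau$. Let $\lambda,\lambda'$ be the contents of its left and right side, and let $\theta,\theta'$ be the contents of its bottom and top side.
\begin{enumerate}
\item If $i,j\in\{1,M\}$, then $\lambda'=\lambda$ and $\theta'=\theta$.
\item If $i\in\{1,M\}$ and $1<j<M$, then $\theta$ and $\theta'$ have the same letter $a$. We have $\lambda'=a^-(\lambda)$ if $i=1$, and $\lambda'=a^+(\lambda)$ if $i=M$. The marks of $\theta$ and $\theta'$ differ exactly when $\lambda=*$.
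\item If $j\in\{1,M\}$ and $1<i<M$, then (2) holds with $(i,\lambda,\lambda')$ and $(j,\theta,\theta')$ exchanged.
\item If $1<i,j<M$, then $\lambda,\lambda'$ have the same mark $\mu$, and $\theta,\theta'$ have the same mark $\nu$. Their letters satisfy
\begin{align*}
\operatorname{letter}(\lambda')-\operatorname{letter}(\lambda)&=\nu\,\varepsilon(i)\,D(\alpha(j),\beta(i))\,c(j),\\
\operatorname{letter}(\theta')-\operatorname{letter}(\theta)&=\mu\,\varepsilon(j)\,D(\alpha(i),\beta(j))\,c(i).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because no delimiter is first or last.

We prove (2) for $i=1$. Here $\theta=v_{\bar\tau}(j,0)$ and $\theta'=v_{\bar\tau}(j,1)$. Position $1$ is not a filler, so both have the letter $a=w_{b(\tau)}(j)$. The mark of $\theta$ is $0$. The mark of $\theta'$ is $1$ exactly when $o(\tau)<j\leq z(\tau)$, that is, exactly when $\lambda=v_\tau(1,j-1)$ equals $*$.

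It remains to check that $\lambda'=a^-(\lambda)$. If $j$ is not a delimiter, then $a^-$ is trivial and $\lambda'=\lambda$. If $j=o(\tau)$, then $a^-$ takes $\lambda=l(\tau)^-$ to $\lambda'=*$. If $j=z(\tau)$, then $a^-$ takes $\lambda=*$ to $\lambda'=r(\tau)^-$. Finally, suppose that $j$ is a delimiter of a framed square $\sigma\neq\tau$. Then $\lambda'=\lambda\in\{l(\tau)^-,r(\tau)^-\}$. Either $a^-$ is trivial, or $b(\sigma)=b(\tau)$ and $a^-$ exchanges $*$ with $l(\sigma)^-$ or with $r(\sigma)^-$. In both cases $a^-$ fixes $\lambda$, by Lemma~\ref{lem:ports}.

For $i=M$, position $M$ is not a filler either. So by \eqref{eq:word} both $\theta$ and $\theta'$ have the letter $w_{t(\tau)}(j)$. Now the mark of $\theta'$ is $0$, and the mark of $\theta$ is $1$ exactly when $\lambda=*$. The rest of the argument is the same, using the second half of Lemma~\ref{lem:ports}.

Part (3) is part (2) for $\bar\tau$.

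In (4) the four sides are not contained in the boundary of $\tau$. Thus $\nu=1$ exactly when $o(\tau)<j\leq z(\tau)$, and $\mu=1$ exactly when $o(\bar\tau)<i\leq z(\bar\tau)$. Since $c$ vanishes at closers, $\nu c(j)$ equals $c(j)$ at the fillers of $\tau$ and equals $0$ elsewhere. The first formula now follows from \eqref{eq:letter}, and the second one is the first one for $\bar\tau$.
\end{proof}

\subsection*{Labels}
From now on every square of $K$ carries its preferred framing. To the point $(x,y)$ of a subdivided square we assign the \emph{pattern}
\[
\big(D(\alpha(x),\beta(y)),\ D(\alpha(y),\beta(x))\big)\in\F_3^2.
\]
Since $\alpha$ and $\beta$ vanish at $0$ and $M$, the pattern equals $(1,1)$ on the boundary of the square.

The \emph{label of a vertex} of $K[M]$ is
\begin{itemize}
\item its type, if it is a vertex of $K$,
\item the symbol $\partial$, if it lies in the interior of an edge of $K$,
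\item its pattern, if it lies in the interior of a square of $K$.
\end{itemize}
The \emph{tag} of an edge of $K[M]$ is $\partial$ if the edge lies in an edge of $K$. Otherwise the tag is $H$ or $V$, according to whether the edge is horizontal or vertical. The \emph{label of an edge} consists of its tag, the kind of its position, its content, and the labels of its initial and terminal vertex. All labels lie in a finite set that depends only on $k$.

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
Suppose that we are given the labels of the two sides at a corner of a small square $[j-1,j]\times[i-1,i]$.

If one of these sides has tag $H$ or $V$, we know which side is horizontal. If both have tag $\partial$, then the corner lies at a vertex of $K$. In that case the contents of the sides are their ports, and the type of the vertex says which side is horizontal. The directions of the two sides now tell us at which of the four corners we are. We also know the kinds of $i$ and $j$.

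The given labels determine the patterns at three vertices of the small square. Consider the first coordinate of the pattern. If $\alpha(j)=\alpha(j-1)$ or $\beta(i)=\beta(i-1)$, then its value at the fourth vertex equals its value at a specified neighbouring vertex. Otherwise its four values are the four terms of \eqref{eq:delannoy}, in an arrangement specified by the kinds of $i$ and $j$. Either way the fourth value is determined. The same applies to the second coordinate. In particular, we know $D(\alpha(j),\beta(i))$ and $D(\alpha(i),\beta(j))$.

In the notation of Lemma~\ref{lem:rules}, we know one of $\lambda,\lambda'$ and one of $\theta,\theta'$, and the kinds tell us which case of the lemma applies. In case (1) all four contents are known at once. In case (2) we know the letter $a$. Since $a^-$ and $a^+$ are permutations, we know both $\lambda$ and $\lambda'$, and hence also the missing mark. Case (3) is symmetric. In case (4) we know both marks, hence the right-hand sides of both formulas, and hence the two missing letters.

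Opposite sides have the same position, so the kinds of all four sides are known. Whether $i$ and $j$ are first or last determines which sides and vertices lie on the boundary of the square of $K$. This gives the remaining tags. It also gives the label of the fourth vertex, unless that vertex is a vertex of $K$. In that case its type is part of the content of each side containing it. None of these steps refers to $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Take the disjoint union of the labelled complexes $K[M]$, one for each isomorphism class of $K$. Identify two vertices when they have the same label. Identify two edges when they have the same label, respecting their directions. Identify two squares when their bottom, top, left and right sides have the same labels, respecting the framings. The label of an edge includes the labels of its endpoints, so the result is a square complex $U$. It is finite, and it comes with combinatorial maps $K[M]\to U$.

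\begin{lem}\label{lem:npc}
The complex $U$ is nonpositively curved.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:corner}, two edge-ends at a vertex of $U$ are the sides of at most one corner. So links have no multiple edges. We check that they have no loops or triangles, for each of the three sorts of vertices.

At a vertex labelled by a pattern, every corner has one side with tag $H$ and one side with tag $V$. At the vertex labelled $\partial$, every corner has exactly one side with tag $\partial$. In both cases the link is bipartite.

Now consider a vertex labelled by a type. An edge at this vertex has tag $\partial$, its other endpoint is labelled $\partial$, and its content is a port of the given type. Its position is first or last according to its direction, which is recorded in the type, and this determines its kind. So the edges at this vertex correspond bijectively to the ports of the type. Two of them span a corner exactly when they do so in the link recorded by the type. The link is therefore isomorphic to a link of some $K$, and it has no loops or triangles.
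\end{proof}

\begin{lem}\label{lem:local isometry}
Each map $K[M]\to U$ is a local isometry.
\end{lem}

\begin{proof}
At a vertex of $K$ the map of links is an isomorphism, by the proof of Lemma~\ref{lem:npc}. At any other vertex the link in $K[M]$ is complete bipartite, and it maps to a bipartite simplicial graph respecting the two parts. If this map is injective on vertices, then it is an embedding with full image. So it suffices to show that the edge-ends at the vertex have distinct images.

At a vertex in the interior of a square of $K$, the four edges are distinguished by their tags and directions.

Consider the vertex at distance $x$ along an edge $e$ of $K$, where $0<x<M$. The two edges contained in $e$ have tag $\partial$, and one of them is incoming and the other outgoing. The remaining outgoing edges correspond to the framed squares $\tau$ with $b(\tau)=e$, where both framings of a square are allowed. They have contents $v_\tau(1,x)$. The blocks are disjoint, so at most one of these contents is $*$. The others are distinct by Lemma~\ref{lem:ports}. In the same way, the remaining incoming edges correspond to the framed squares with $t(\tau)=e$, and their contents $v_\tau(M,x)$ are distinct.
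\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_k$ be obtained from $U$ by adding finitely many edges to make it connected. This only adds isolated vertices to links. So by Lemma~\ref{lem:npc} the complex $U_k$ is nonpositively curved, and by Lemma~\ref{lem:local isometry} each map $K[M]\to U_k$ is a local isometry. In terms of the complex we started with, before the replacement made in Section~\ref{sec:ports}, its domain is the subdivision $K[2M]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:obstruction}}\label{sec:obstruction}
Let $n\colon(0,1)\to\mathbb N$ be a function. We say that a metric space is \emph{$n$-packed} if, for each $\epsilon$, every closed ball of radius $1$ is a union of $n(\epsilon)$ sets of diameter at most $\epsilon$. We write $A(\Phi)$ for the right-angled Artin group of a graph $\Phi$.

\begin{prop}\label{prop:packed}
For each function $n$ there is a finite triangle-free graph $\Phi$ such that $A(\Phi)$ does not act properly by semisimple isometries on any complete $n$-packed CAT(0) space.
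\end{prop}

\begin{proof}
Set
\[
n_0=n(1/2),\qquad \epsilon=\frac1{16n_0},\qquad \delta=\frac{\epsilon}{n(\epsilon)}.
\]
Let $\Theta$ be a finite triangle-free graph with vertex set $V$ in which any two subsets of size at least $\delta|V|$, disjoint or not, are joined by an edge. For example, take a non-bipartite Ramanujan graph of girth greater than $3$ and of degree $d$ with $2/\sqrt d<\delta$ \cite{LPS}. It has this property by the expander mixing lemma \cite{AlonChung}. Let $\Phi$ be obtained from $\Theta$ by replacing each vertex $v$ with two non-adjacent vertices $a_v,a_v'$, and each edge with four edges. Then $\Phi$ is triangle-free.

Suppose that $A(\Phi)$ acts on a space $X$ as in the statement. The commutator $g_v=[a_v,a_v']$ has infinite order, so it is a hyperbolic isometry. Let $b_v^+$ and $b_v^-$ be the Busemann functions of the attracting and the repelling endpoint of $g_v$, normalized to vanish at a common point of an axis. By the triangle inequality $b_v^++b_v^-\geq0$. Thus the function
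\[
F=\sum_{v\in V}(b_v^++b_v^-)
\]
is nonnegative on $X$. We will show that it is unbounded below.

For $x\in X$ and $v\in V$, let $x_v$ be the point at distance $1$ from $x$ on the ray from $x$ to the attracting endpoint of $g_v$. Then $b_v^+(x_v)=b_v^+(x)-1$. We claim that
\begin{equation}\label{eq:adjacent}
b_v^\pm(x_u)\leq b_v^\pm(x)\quad\text{whenever $u$ and $v$ are adjacent in $\Theta$.}
\end{equation}
Indeed, $a_v$ and $a_v'$ commute with $g_u$. So they preserve the splitting $\Min(g_u)=Y\times\R$ and act on the factor $\R$ by translations \cite[Thm II.6.8]{BH}. Their commutator $g_v$ acts trivially on $\R$, and hence it has an axis of the form $\ell\times\{0\}$. In the flat $\ell\times\R$ the functions $b_v^\pm$ are constant along each axis of $g_u$. They are $1$-Lipschitz, so they are bounded on every ray asymptotic to such an axis. A bounded convex function on a ray is nonincreasing, which proves \eqref{eq:adjacent}.

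Fix $x\in X$. Since $X$ is $n$-packed, there is a set $W\subset V$ with $|W|\geq|V|/n_0$ such that the points $x_v$ for $v\in W$ form a set of diameter at most $1/2$. For the same reason, there is a subset $W'\subset W$ with $|W'|\geq|W|/n(\epsilon)\geq\delta|V|$ for which this diameter is at most $\epsilon$. Let $y=x_u$ for some $u\in W'$. We compare the summands of $F$ at $x$ and at $y$, using that they are $1$-Lipschitz.
\begin{itemize}
\item If $v\in W$, then $b_v^+(y)\leq b_v^+(x_v)+\frac12=b_v^+(x)-\frac12$.
\item If $v$ is adjacent to some $u'\in W'$, then $b_v^\pm(y)\leq b_v^\pm(x_{u'})+\epsilon\leq b_v^\pm(x)+\epsilon$ by \eqref{eq:adjacent}.
\item By the choice of $\Theta$, fewer than $\delta|V|$ vertices $v$ have no neighbour in $W'$. For these $b_v^\pm(y)\leq b_v^\pm(x)+1$.
\end{itemize}
Adding up and using $\delta\leq\epsilon$, we obtain
\[
F(y)-F(x)\leq-\frac{|V|}{2n_0}+2\epsilon|V|+2\delta|V|\leq-\frac{|V|}{4n_0}.
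\]
Since $x$ was arbitrary, we can repeat this step indefinitely. That contradicts $F\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
A CAT(0) group acts properly and cocompactly on a proper CAT(0) space. Such a space is $n$-packed for some $n$, and the action is by semisimple isometries \cite[Prop II.6.10]{BH}. So (1) follows from Proposition~\ref{prop:packed}.

A CAT(0) cube complex of valence at most $k$ has dimension at most $k$, and the number of cubes that meet a ball of radius $1$ is bounded in terms of $k$. So it is $n$-packed for a function $n$ depending only on $k$. It is complete, and its automorphisms are semisimple because it has finitely many shapes of cells \cite{Bridson}. So (2) follows from Proposition~\ref{prop:packed} as well.
\end{proof}

\end{document}
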